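\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\X}{\mathsf X}
\newcommand{\B}{\mathsf B}
\newcommand{\M}{\mathsf M(\mathsf X)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of indistinguishability in Boolean models]{A short proof of the
indistinguishability of unbounded components in Boolean models on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
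Mu and Sapozhnikov proved that isometry invariant properties do not distinguish between the
unbounded occupied components of an insertion-tolerant Boolean model on a symmetric space, nor,
under an integrability condition, between the unbounded vacant components of a deletion-tolerant
one. We give a short proof of their theorem. It uses no random walks, trifurcations or pivotal sets,
and no information on the number or the ends of the components. We cut a sparse family of holes out
of the space and apply the mass-transport principle once, between the holes. This shows that the
type of an unbounded branch can be recovered from the configuration outside a given ball. The
theorem follows by gluing two components inside that ball.
\end{abstract}

\maketitle

\section{Introduction}

Place a closed unit ball around every point of a point process. The union of these balls is the
\emph{occupied set} of the \emph{Boolean model}, and the rest of the space is its \emph{vacant set};
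see \cite{MR} for the Euclidean theory. In hyperbolic space there can be infinitely many unbounded
components \cite{Tykesson}, and one may ask whether they all look alike. Lyons and Schramm \cite{LS}
answered this question affirmatively for insertion-tolerant percolation on unimodular transitive
graphs, and Mu and Sapozhnikov \cite{MS} did so for both sets of a Boolean model. The purpose of
this paper is to give a short and self-contained proof of the latter result.

\smallskip

The setting is that of \cite{MS}. Let $\X$ be a non-compact \emph{symmetric space}: a complete,
simply connected Riemannian manifold in which the geodesic reflection at each point is an isometry.
We write $d$ for its metric, $\mu$ for its volume, $\B(x,r)$ for closed balls, and we fix an origin
$0$. Let $\M$ be the space of locally finite subsets of $\X$ (that is, of simple counting measures)
with its usual $\sigma$-algebra. For $\omega\in\M$, put
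\[
\cO=\cO(\omega)=\bigcup_{v\in\omega}\B(v,1),\qquad \cV=\cV(\omega)=\X\setminus\cO(\omega).
\]
Let $\omega$ be random with law $\mathbf P$. Following Holroyd and Soo \cite{HS}, we call
$\mathbf P$ \emph{insertion-tolerant} if the law of $\omega\cup\{X\}$ is absolutely continuous with
respect to $\mathbf P$ whenever $X$ is an independent uniform point of a bounded Borel set of
positive volume. We call it \emph{deletion-tolerant} if the same is true of the law of
$\omega\setminus D$ for every bounded Borel set $D$.

Let $\cS$ stand for $\cO$ or $\cV$. An \emph{invariant component property} of $\cS$ is a measurable
set $\cA\subseteq\X\times\M$ such that $\one_\cA(x,\omega)$ is constant as $x$ ranges over a
connected component of $\cS(\omega)$, and $\one_\cA(\gamma x,\gamma\omega)=\one_\cA(x,\omega)$ for
every isometry $\gamma$. The constant value, $0$ or $1$, is the \emph{type} of the component. For
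the vacant set we need the condition
\begin{equation}\label{eq:finite}
\mathbf E\big[\text{number of connected components of }\cV\cap\B(0,1)\big]<\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{MS}}]\label{thm:main}
Suppose that $\mathbf P$ is invariant under the isometries of $\X$.
\begin{itemize}\itemsep4pt
\item[(a)] If $\mathbf P$ is insertion-tolerant, then for each invariant component property of
$\cO$, almost surely all unbounded components of $\cO$ have the same type.
\item[(b)] If $\mathbf P$ is deletion-tolerant and satisfies \eqref{eq:finite}, then for each
invariant component property of $\cV$, almost surely all unbounded components of $\cV$ have the same
type.
\end{itemize}
\end{theorem}

We deduce Theorem~\ref{thm:main} from a statement that requires neither kind of tolerance. For a
closed set $H\subseteq\X$, let
\[
\cO_H=\cO(\omega\setminus H),\qquad \cV_H=\{y\in\cV: d(y,H)>1\}.
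\]
Thus $\cS_H$ is a part of $\cS$ that is present whatever the configuration in $H$ may be.

\begin{theorem}[A branch determines the type]\label{thm:branch}
Suppose that $\mathbf P$ is isometry invariant, and let $\cA$ be an invariant component property of
$\cS\in\{\cO,\cV\}$. If $\cS=\cV$, assume \eqref{eq:finite}. Let $r>0$, $D=\B(0,r)$ and
$d(0,x)>r+3$. Then the event
\[
\{x\text{ lies in an unbounded component of }\cS_D\}\cap\{(x,\omega)\in\cA\}
\]
coincides, up to a $\mathbf P$-null set, with an event in $\sigma(\omega\setminus D)$.
\end{theorem}

If two unbounded components had different types, we could join them by a modification inside a large
ball. By Theorem~\ref{thm:branch} they would keep their types, which is absurd.

\smallskip

Let us compare this with earlier proofs. Lyons and Schramm \cite{LS} find pivotal edges, prove that
the clusters are transient, and use a stationary random walk to reach a pivotal edge far from the
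origin. Mu and Sapozhnikov \cite{MS} avoid the proof of transience by running the walk on a forest
of trifurcations. They have to construct this forest, prove stationarity of the walk, and control
the effect of a pivotal modification on the forest. The closest work to ours is that of El Alami,
Pete and Tim\'ar \cite{EPT}. The principle that one infinite branch determines the type of a cluster
appears there for Cayley graphs, together with the observation that it yields the Lyons--Schramm
theorem; Theorem~\ref{thm:branch} is a continuum form of \cite[Proposition~2.2]{EPT}. Their proof
couples stationary sequences of vertices, such as random walks, in two configurations, and
distinguishes cases according to the number of ends. Related uses of tail properties of components
of forests can be found in \cite{HN,BK}.

\smallskip

Our contribution is the proof of Theorem~\ref{thm:branch}, which goes as follows. As in \cite{LS},
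the type near a typical location can be guessed from local information, with a small probability of
error. So we need a location on the branch of $x$ that is far from $D$, is typical, and is chosen
without looking into $D$. To find one, we make $D$ a member of a sparse invariant family of
\emph{holes}, independent of $\omega$, and remove all of them. The remaining piece of $\cS$ that
contains $x$ must border a second hole, simply because the branch is unbounded. Among the holes
bordering a given piece, we assign to each one a different hole as its \emph{partner}, using no hole
more than twice. By mass transport, the guess made at the partner of $D$ is then wrong with small
probability. It makes no difference whether the piece is bounded or not, and this is why we need to
know nothing about the geometry of the components.

The other ingredients are classical. Gluing goes back to Newman and Schulman \cite{NS}, mass
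transport in percolation to \cite{Haggstrom,BLPS,BS}, and the centres of the holes form a Mat\'ern
hard-core process \cite{Matern}. No result of \cite{LS,MS,EPT} is used.

\smallskip

Section~\ref{sec:notation} fixes conventions. The local guesses are constructed in
Section~\ref{sec:ports} and the partners in Section~\ref{sec:partners}. Both theorems are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:radii}, which is not needed for them, extends the
argument to random radii.

\section{Definitions and notation}\label{sec:notation}

Until the end of Section~\ref{sec:proofs}, $\mathbf P$, $\cS$ and $\cA$ are as in
Theorem~\ref{thm:branch}. The type of a non-empty connected subset of $\cS$ is the type of the
component containing it.

\smallskip

We use the following standard facts about $\X$. Closed balls are compact and path connected, and
spheres have volume zero. The isometries fixing $0$ form a compact group
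\cite[Chapter~IV]{Helgason}. Any two points are exchanged by an isometry, namely the reflection at
the midpoint of a geodesic segment joining them.

\smallskip

Directly from the definition, $\cS_H$ is determined by $\omega\setminus H$, we have
$\cS_\emptyset=\cS$, and
\begin{equation}\label{eq:agree}
\cS_{H\cup H'}\subseteq\cS_H,\quad\text{and these two sets agree on }\{y:d(y,H')>1\}.
\end{equation}
Each $\cS_H$ is either open or a locally finite union of closed balls. Its components are therefore
path connected, and connections are witnessed by finite chains of balls (balls of the model, or
balls from a countable base). This makes all the events and counts below measurable.

\section{Ports and local guesses}\label{sec:ports}

Here we describe the finitely many ways in which $\cS$ crosses a sphere, and we guess their types
from local information. Fix $r>0$ and $\rho>r+3$. Let $D=\B(0,r)$ and
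$\Sigma_z=\{y:d(z,y)=\rho\}$.

\begin{definition}\label{def:ports}
If $\cS=\cO$, the \emph{ports} at $z\in\X$ are the components of the union of those balls $\B(v,1)$,
$v\in\omega$, that meet $\Sigma_z$. If $\cS=\cV$, they are those components of the open set
$\cV\cap\{y:|d(z,y)-\rho|<2\}$ that meet $\Sigma_z$.
\end{definition}

In both cases the ports at $z$ are disjoint connected subsets of $\cS$ of positive volume. They
cover $\cS\cap\Sigma_z$, lie in $\{y:|d(z,y)-\rho|\leq2\}$, and are determined by
$\omega\cap\B(z,\rho+3)$.

\begin{lemma}\label{l:ports}
The expected number of ports at $0$ is finite. Almost surely, every unbounded component of $\cS$
contains an unbounded component of $\cS_D$.
\end{lemma}

\begin{proof}
Each occupied port at $0$ contains a unit ball and lies in $\B(0,\rho+2)$, so their number is
bounded by a ratio of volumes. In the vacant case, cover $\Sigma_0$ by finitely many balls
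$\B(c_i,1)$ with $c_i\in\Sigma_0$. Each port contains a component of some $\cV\cap\B(c_i,1)$, so the
first claim follows from \eqref{eq:finite} and invariance.

Let $C$ be an unbounded component of $\cS$. If $C$ misses $\Sigma_0$, then it lies outside
$\B(0,\rho)$ and is itself a component of $\cS_D$, by \eqref{eq:agree}. Otherwise, join any
$y\in C\setminus\B(0,\rho)$ to $\Sigma_0$ by a path in $C$, stopped at its first visit to
$\Sigma_0$. This path ends in a port, and both the path and the port lie in $\cS_D$. Hence finitely
many components of $\cS_D$, all contained in $C$, cover $C\setminus\B(0,\rho)$. One of them is
unbounded.
\end{proof}

\begin{lemma}[Local guesses]\label{l:guess}
For every $\varepsilon>0$ there are $L\geq\rho+3$ and a measurable, isometry invariant rule that
assigns a \emph{guess} in $\{0,1\}$ to each port at each $z\in\X$, with the following properties.
\begin{itemize}\itemsep4pt
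\item[(a)] The guesses at $z$ are determined by $\omega\cap\B(z,L)$.
\item[(b)] The number $N$ of ports at $0$ whose guess differs from their type satisfies
$\mathbf E[N]\leq\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ports}, the formula
\[
\int f\,dm=\mathbf E\Big[\sum_{J\text{ port at }0}\frac1{\mu(J)}\int_J f(y,\omega)\,\mu(dy)\Big]
\]
defines a finite measure $m$ on $\X\times\M$. The $\sigma$-algebras generated by
$(y,\omega\cap\B(0,L))$ increase with $L$ and together generate the product $\sigma$-algebra. So
there are $L\geq\rho+3$ and a $[0,1]$-valued function $h$ of $(y,\omega\cap\B(0,L))$ with
$\int|h-\one_\cA|\,dm\leq\varepsilon/2$. Both $m$ and $\cA$ are invariant under the compact group of
isometries fixing $0$. Averaging $h$ over this group does not increase the error, so we may take $h$
invariant under it as well.

Let the guess for a port $J$ at $0$ be $1$ if the mean of $h(\cdot,\omega)$ over $J$ exceeds
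$\frac12$, and $0$ otherwise. If this guess is wrong, then the mean of $|h-\one_\cA|$ over $J$ is at
least $\frac12$. This gives (b). Define the guesses at $z$ by first applying an isometry that maps
$z$ to $0$. The result does not depend on the choice of the isometry, and (a) holds.
\end{proof}

\section{Partners and mass transport}\label{sec:partners}

The two elementary lemmas of this section do not involve the Boolean model. Call a locally finite
set $W\subseteq\X$ \emph{generic} if no point of $W$ is equidistant from two other points of $W$.

\begin{lemma}[Partners]\label{l:partners}
To each generic set $W$ with at least two points one can assign, measurably and compatibly with
isometries, a map $\varphi:W\to W$ that has no fixed points and takes no value more than twice.
\end{lemma}

\begin{proof}
Let $\nu(z)$ be the point of $W\setminus\{z\}$ nearest to $z$. For each $c\in W$, form the finite or
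infinite list $z_0,z_1,z_2,\ldots$ in which $z_0=c$ and $z_1,z_2,\ldots$ are the points of
$\nu^{-1}(c)$ in order of increasing distance from $c$. Put $\varphi(z_i)=z_{i-1}$ for $i\geq1$.
Each $z\in W$ occurs in exactly two lists: at the head of its own, and further down the list of
$\nu(z)$. So $\varphi$ is well defined, and $z$ has at most one preimage in each of these two lists.
\end{proof}

Let $\eta$ be a Poisson process on $\X$ with intensity $\mu$, independent of $\omega$, and write
$\mathbb P$ for their joint law. Put $\xi=\eta\cup\{0\}$. Since spheres have volume zero, $\xi$ is
almost surely generic. We need the following form of the mass-transport principle.

\begin{lemma}[Mass transport]\label{l:mtp}
Let $F(z,z';\omega,\xi)\geq0$ be measurable and unchanged when an isometry is applied to all four
arguments. Then
\[
\mathbb E\Big[\sum_{z\in\eta}F(0,z;\omega,\xi)\Big]
=\mathbb E\Big[\sum_{z\in\eta}F(z,0;\omega,\xi)\Big].
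\]
\end{lemma}

\begin{proof}
The Mecke equation \cite[Theorem~4.1]{LP} states that
$\mathbb E\sum_{z\in\eta}f(z,\eta)=\int\mathbb E f(z,\eta\cup\{z\})\,\mu(dz)$ for measurable
$f\geq0$. So the two sides are the integrals over $z$ of $\mathbb E F(0,z;\omega,\eta\cup\{0,z\})$
and of $\mathbb E F(z,0;\omega,\eta\cup\{0,z\})$. These integrands are equal, because an isometry
exchanging $0$ and $z$ preserves the law of $(\omega,\eta\cup\{0,z\})$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:branch}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Take $\rho=d(0,x)$, so that $x\in\Sigma_0$. Let $U$ be the event that $x$ lies in an unbounded
component $T$ of $\cS_D$, and let $G=U\cap\{(x,\omega)\in\cA\}$. Fix $\varepsilon>0$, and take $L$,
the guesses and $N$ from Lemma~\ref{l:guess}. We will find $G_\varepsilon\in\sigma(\omega\setminus D)$
with $\mathbf P[G\triangle G_\varepsilon]\leq2\varepsilon$. This suffices, since then
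$G=\limsup_kG_{2^{-k}}$ almost surely by the Borel--Cantelli lemma.

\smallskip

\emph{Step 1: holes and cells.} With $\xi$ as in Section~\ref{sec:partners}, put
\[
Z=\big\{z\in\xi:\xi\cap\B(z,2L)=\{z\}\big\},\qquad H=\bigcup_{z\in Z}\B(z,r).
\]
The balls $\B(z,r)$, $z\in Z$, are the \emph{holes}, and the components of $\cS_H$ are the
\emph{cells}. The event $I=\{0\in Z\}$ has positive probability and depends only on $\eta$. On $I$,
the ball $D$ is one of the holes.

Since $\rho>r+3$ and the points of $Z$ are more than $2L\geq2\rho+6$ apart, every port at a point of
$Z$ is at distance greater than $1$ from $H$. By \eqref{eq:agree}, it lies in a cell. For a cell
$K$, let
\[
W_K=\{z\in Z:K\cap\Sigma_z\neq\emptyset\}=\{z\in Z: K\text{ contains a port at }z\}.
\]
For $z\in W_K$, the \emph{verdict of $z$ on $K$} is the largest of the guesses for the ports at $z$
contained in $K$. It is \emph{wrong} if it differs from the type of $K$, and in that case one of
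these guesses is wrong too. Hence, on $I$,
\begin{equation}\label{eq:wrong}
\text{the verdict of $0$ is wrong on at most $N$ cells.}
\end{equation}

\smallskip

\emph{Step 2: the partner is rarely wrong.} If $|W_K|\geq2$, let $\varphi_K:W_K\to W_K$ be the map
from Lemma~\ref{l:partners}. Let $F(z,z')$ be the number of cells $K$ such that $|W_K|\geq2$,
$z\in W_K$, $\varphi_K(z)=z'$, and the verdict of $z'$ on $K$ is wrong. (Set $F=0$ if $\xi$ is not
generic.) This is an isometry invariant function of $(z,z';\omega,\xi)$. No $\varphi_K$ takes the
value $0$ more than twice, so \eqref{eq:wrong} gives $\sum_zF(z,0)\leq2N\one_I$. By
Lemma~\ref{l:mtp} and the independence of $\omega$ and $\eta$,
\begin{equation}\label{eq:transport}
\mathbb E\Big[\sum_{z\in\eta}F(0,z)\Big]\leq2\,\mathbb E[N\one_I]\leq2\varepsilon\,\mathbb P[I].
\end{equation}

\smallskip

\emph{Step 3: the partner exists.} On $U\cap I$, the point $x$ lies in a port at $0$, hence in a
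cell $K$ with $0\in W_K$. We claim that $|W_K|\geq2$ almost surely on this event.

Given $\omega\in U$, choose $y_1,y_2,\ldots\in T$ such that the balls $\B(y_i,2L+1)$ are disjoint
and do not contain $0$. Consider the events that $\eta$ has exactly one point in $\B(y_i,2L+1)$ and
that this point is in $\B(y_i,1)$. They are independent and have the same positive probability, so
almost surely one of them occurs, and the point in question belongs to $Z\setminus\{0\}$. Thus $T$
meets the closed set $\bigcup_{z\in Z\setminus\{0\}}\B(z,\rho)$. On $I$, this set does not contain
$x$. Follow a path in $T$ from $x$ until it first enters this set, which it does at a point of
$\Sigma_z$ for some $z\in Z\setminus\{0\}$. The stopped path lies in $\cS_D$ and keeps distance at
least $\rho-r>1$ from all holes other than $D$. By \eqref{eq:agree} it lies in $\cS_H$, hence in
$K$. So $z\in W_K$, as claimed.

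\smallskip

\emph{Step 4: the partner does not look into $D$.} Let $G'$ be the event that $U\cap I$ occurs, the
cell $K$ of $x$ has $|W_K|\geq2$, and the verdict of $\varphi_K(0)$ on $K$ is $1$. On $I$ we have
$D\subseteq H$, so $K$, $W_K$ and $\varphi_K$ are determined by $\eta$ and $\omega\setminus D$. So
is $U$. The ports and guesses at $\varphi_K(0)$ are determined by $\omega\cap\B(\varphi_K(0),L)$,
and this ball misses $D$ because $\varphi_K(0)\in Z\setminus\{0\}$. Therefore $G'$ is determined by
$\eta$ and $\omega\setminus D$.

By Step 3, almost surely on $I\cap(G\triangle G')$ the verdict of $\varphi_K(0)$ on $K$ is defined
and wrong, so that $\sum_zF(0,z)\geq1$. By \eqref{eq:transport},
$\mathbb P[G\triangle G'\mid I]\leq2\varepsilon$. Given $I$, the configuration $\omega$ still has
law $\mathbf P$ and is independent of $\eta$. By Fubini's theorem, we can fix a value of $\eta$ for
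which the corresponding section $G_\varepsilon\in\sigma(\omega\setminus D)$ of $G'$ satisfies
$\mathbf P[G\triangle G_\varepsilon]\leq2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cS=\cO$ in case (a) and $\cS=\cV$ in case (b). Suppose that the conclusion fails for a
property $\cA$. Then there is $n\geq1$ such that, with positive probability, $\B(0,n)$ meets
unbounded components of both types. Put $r=n+1$ and $D=\B(0,r)$.

We first couple $\omega$ with a configuration $\omega'$ whose law is absolutely continuous with
respect to $\mathbf P$, in such a way that
\begin{equation}\label{eq:glue}
\omega'\setminus D=\omega\setminus D\qquad\text{and}\qquad
\cS(\omega')\supseteq\cS(\omega)\cup\B(0,n).
\end{equation}
In case (b), take $\omega'=\omega\setminus D$. In case (a), cover $\B(0,n)$ by finitely many balls
of radius $\frac12$ centred in $\B(0,n)$, and add to $\omega$ an independent uniform point in each
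of them. Absolute continuity follows by applying insertion tolerance once for each point.

By Lemma~\ref{l:ports}, each unbounded component of $\cS$ contains an unbounded component of
$\cS_D$. The latter is open or a union of balls, so it meets any fixed countable dense subset of
$\X\setminus\B(0,r+3)$. Hence there are deterministic points $x,y\notin\B(0,r+3)$ such that, with
positive probability, both are connected to $\B(0,n)$ in $\cS(\omega)$ and $\omega$ belongs to
\[
E=\{x\text{ and }y\text{ lie in unbounded components of }\cS_D,\
(x,\omega)\in\cA,\ (y,\omega)\notin\cA\}.
\]
By Theorem~\ref{thm:branch}, applied to $x$ with $\cA$ and to $y$ with the complement of $\cA$,
there is $E'\in\sigma(\omega\setminus D)$ with $\mathbf P[E\triangle E']=0$. By \eqref{eq:glue} and
absolute continuity, almost surely
\[
\omega\in E\iff\omega\in E'\iff\omega'\in E'\iff\omega'\in E.
\]
So with positive probability $\omega'\in E$, while $x$ and $y$ are connected through $\B(0,n)$ in
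$\cS(\omega')$. This is impossible, since $\cA$ is a component property.
\end{proof}

\begin{remark}
The points of $\omega$ may carry marks, and $\cA$ may also depend on a second point process, as long
as the joint law is invariant and tolerance is understood for the joint law. One lets the guesses at
$z$ depend on all the data in $\B(z,L)$, and replaces $\omega\setminus D$ by all the data outside
$D$; the proofs are otherwise the same. This is the version from which uniqueness monotonicity is
derived in \cite{MS}.
\end{remark}

\section{Random radii}\label{sec:radii}

Theorem~\ref{thm:main} is extended to random radii in \cite[Theorem~13.1]{MS}. We show that our
proof covers this extension too. Now $\omega$ is a collection of closed balls. Their centres form an
isometry invariant point process, and given the centres, the radii are independent with a common law
$\mathsf Q$ on $(0,\infty)$. In the definition of insertion tolerance, the new ball receives an
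independent radius with law $\mathsf Q$. In that of deletion tolerance, all balls centred in the
given set are removed.

\begin{theorem}\label{thm:radii}
Part (a) of Theorem~\ref{thm:main} holds for random radii. So does part (b), if in addition almost
surely only finitely many balls meet $\B(0,1)$.
\end{theorem}

\begin{proof}
In case (a), infinitely many balls may meet a bounded set. Until the last paragraph, we therefore
define the components of a union of balls by finite chains of intersecting balls.

\smallskip

\emph{Holes.} Fix $b>0$, and let $\omega^H$ be obtained from $\omega$ by erasing the balls that have
centre in $H$ and radius at most $b$. Put $\cO_H=\cO(\omega^H)$ and
$\cV_H=\{y\in\cV:d(y,H)>b\}$, so that \eqref{eq:agree} holds with $b$ in place of $1$. Throughout,
replace $\omega\setminus H$ by $\omega^H$, replace $\omega\cap\B(z,L)$ by the collection of balls
meeting $\B(z,L)$, and replace the threshold $r+3$ by $r+b+2$. Ports are defined as before, using
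the balls of $\omega$. An occupied port $J$ may now be large, so in Lemma~\ref{l:guess} we take
means over $J\cap\B(0,\rho+2)$.

A ball erased at the hole $\B(z,r)$ lies in $\B(z,\rho-2)$. It follows as before that ports at
points of $Z$ lie in cells, that the stopped paths in Lemma~\ref{l:ports} and in Step 3 stay in one
component of $\cS_D$ and $\cS_H$ respectively, and that on $I$ the ports and guesses at points of
$Z\setminus\{0\}$ are determined by $\omega^D$. So Lemma~\ref{l:ports} and Theorem~\ref{thm:branch}
carry over once we bound the expected number of occupied ports.

\smallskip

\emph{Occupied ports.} Choose $\delta\in(0,1)$ with $q=\mathsf Q((2\delta,\infty))>0$. A port at $0$
that includes a ball of radius greater than $\delta$ contains a ball of radius $\delta$ inside
$\B(0,\rho+2\delta)$, so the number of such ports is bounded. Every other port consists of balls of
radius at most $\delta$ centred in $\B(0,\rho+\delta)$. Partition $\B(0,\rho+\delta)$ into finitely
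many Borel sets of diameter at most $\delta$. If one of these sets contains a centre from such a
port, then no ball centred in it has radius greater than $2\delta$, since that ball would belong to
the same port. Given that the set contains $k$ centres, this has probability $(1-q)^k$. So each set
contributes at most $\sup_kk(1-q)^k<\infty$ to the expected number of ports.

\smallskip

\emph{Gluing.} Choose $n$ as in the proof of Theorem~\ref{thm:main}. It is enough to have
\eqref{eq:glue}, with $(\omega')^D=\omega^D$ as its first part, on an event of positive probability
on which $\B(0,n)$ meets unbounded components of both types. In case (a), take $r=n+1$ and $b$ with
$\mathsf Q((\delta,b])>0$. Cover $\B(0,n)$ by balls of radius $\delta/2$ centred in $\B(0,n)$, and
insert an independent random ball centred in each. With positive probability, independently of
$\omega$, all the new radii lie in $(\delta,b]$, and then \eqref{eq:glue} holds. In case (b), take
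first $r$ and then $b$ so large that, with positive probability, $\B(0,n)$ meets unbounded
components of both types, every ball meeting $\B(0,n)$ is centred in $D$, and every ball centred in
$D$ has radius at most $b$. Remove all balls centred in $D$. In both cases the proof ends as before.

\smallskip

It remains to see that each unbounded topological component of $\cO$ contains an unbounded chain
component. Almost surely the chain components form a locally finite family, because one that meets
$\B(0,\rho)$ contains either a port at $0$ or a centre lying in $\B(0,\rho)$. A bounded chain
component is a finite union of balls, hence closed. So a topological component made up of bounded
chain components consists of just one of them, and is bounded.
\end{proof}

\end{document}
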